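\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{mle}[lem]{Main Lemma}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\md}{mod}

\begin{document}

\title[A short proof of complex bounds]{A short proof of complex bounds for multimodal maps with bounded combinatorics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a direct proof of Smania's theorem that the deep renormalizations of an analytic multimodal map with bounded combinatorics are polynomial-like, with definite modulus. The range is one wide Poincar\'e neighborhood. Two elementary inequalities for the angle subtended by an interval, multiplied together, show that it contains its own pullback. The real bounds are proved along the way.
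\end{abstract}

\maketitle

\section{Introduction}

\textbf{Renormalization.} Let $I$ be a compact interval. A smooth map $f\colon I\to I$ is \textbf{multimodal} if $f(\partial I)\subset\partial I$ and $f$ has finitely many critical points, each a turning point. It is \textbf{infinitely renormalizable} at a critical point $p$ if there are closed intervals $P^1\supset P^2\supset\cdots$ containing $p$, and periods $N_1<N_2<\cdots$, such that
\begin{itemize}
\item $f^{N_k}(P^k)\subset P^k$ and $f^{N_k}(\partial P^k)\subset\partial P^k$;
\item the interiors of $P^k,f(P^k),\dots,f^{N_k-1}(P^k)$ are pairwise disjoint.
\end{itemize}
One usually takes $P^k$ maximal, but we do not need this. The $k$-th renormalization is $R^k_p(f)=f^{N_k}|P^k$. The \textbf{combinatorics is bounded by $b$} if $N_{k+1}\le bN_k$ for all $k$.

A \textbf{polynomial-like extension} $U\to V$ of $R^k_p(f)$ (see \cite{DH,Sm}) is a chain of simply connected domains $U=U_0,U_1,\dots,U_{N_k}=V$, with $P^k\subset U$ and $\overline U\subset V$, such that each $f\colon U_i\to U_{i+1}$ is proper and has its critical points in $f^i(P^k)$. Its filled-in Julia set consists of the points that never leave $U$ under $f^{N_k}$. For $0<\beta<\pi$, the \textbf{Poincar\'e neighborhood} $D_\beta(J)$ is the closed region bounded by the two circular arcs that join the endpoints of the interval $J$ and make the angle $\beta$ with $J$.

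\begin{thm}[Complex Bounds]\label{cb}
Let $f$ be a real analytic multimodal map whose critical points have even order. Assume that $f$ is infinitely renormalizable at $p$, with combinatorics bounded by $b$. There are $\mu>0$, $C>0$ and $\beta<\pi$ such that, for all large $k$, $R^k_p(f)$ has a polynomial-like extension $U\to V$ whose filled-in Julia set $K$ satisfies
\[
\md(V\setminus \overline U)\ge\mu,\qquad \diam V\le C|P^k|,\qquad K\subset D_\beta(P^k).
\]
The constants depend only on $b$ and on the number and orders of the critical points.
\end{thm}

Here is the idea. Rescale so that $p=0$ and $|P^k|=1$. Let $\alpha(w)$ be the angle under which a suitable interval around $P^k$ is seen from $w$. Take $V=\{\alpha>\epsilon\}$ and let $U$ be its pullback. We show that every $w\in U$ satisfies
\[
\alpha(w)\ge c\,\epsilon\,(1+|w|)\qquad\text{and}\qquad\alpha(w)\ge \frac{c}{1+|w|},
\]
with $c$ independent of $\epsilon$. The first inequality holds because the pullback loses only a bounded factor of angle and ends with a root. The second says that $U$ avoids two sectors around the real line. A point of $U$ in these sectors would shadow a real orbit, and this would force $f^{N_k}$ to be essentially monotone on an interval where it cannot be. The product of the two inequalities gives $\alpha\ge c\sqrt\epsilon$ on $U$. So $U$ lies well inside $V$ when $\epsilon$ is small.

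Complex bounds are the compactness statement behind the convergence of renormalization. Sullivan \cite{Su} proved them for unimodal maps of bounded type, and introduced Poincar\'e neighborhoods for this purpose. Unbounded unimodal combinatorics were treated in \cite{GS,LS,LY}. Theorem \ref{cb} is due to Smania \cite{Sm}. His proof follows Lyubich and Yampolsky \cite{LY}: it tracks a backward orbit through all the scales, by an induction on its jumps away from the real line, to show that distances grow at most linearly. Shen \cite{Sh} and Clark, van Strien and Trejo \cite{CST} removed the bound on the combinatorics, with much longer proofs.

The closest work is Levin's recent proof \cite{L2} of Sullivan's theorem for quadratic maps of the Epstein class. Using a lemma of Levin and van Strien \cite{LS}, he observes that a wide Poincar\'e neighborhood can fail to be invariant only near a bounded part of the real line. He then excludes this by bounded combinatorics. Our two inequalities divide the problem in the same way. Levin's argument starts from the real bounds, passes to a limiting tower, analyzes the boundary of the domain of the limit map, and applies an existence theorem for polynomial-like restrictions from \cite{L1}. We work with $f$ itself and write $V$ down explicitly. No limit map, induction on scales or Schwarzian derivative appears.

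Several auxiliary steps are adapted from earlier work. Free intervals are a variant of property $*_k$ in \cite{Sm}. The real bounds rest on the classical shortest interval argument \cite{Su,MS}. Lemmas \ref{univ} and \ref{block} are a form of the almost invariance of Poincar\'e neighborhoods in \cite[Section VI.5]{MS} and \cite{FM}. The Julia set is controlled near the boundary fixed point by its inverse branch, as in \cite{LY,Sm}. All of these are proved below. Besides classical function theory, we quote only the absence of wandering intervals.

Throughout, $c$ and $C$ are positive constants that may change from line to line. They depend only on the data named in Theorem \ref{cb}, unless we indicate otherwise. Levels of renormalization are always taken large, depending on $f$ and on the constants already chosen. We omit the level $k$ from the notation when it is fixed.

\section{Topological Results}

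We use the following theorem \cite[Chapter IV, Theorem A]{MS}: \emph{for a $C^2$ interval map with non-flat critical points, an open interval whose iterates are pairwise disjoint converges under iteration to a periodic orbit.}

The period $N_k$ divides $N_{k+1}$. Otherwise the nondegenerate interval $f^{N_{k+1}}(P^{k+1})$ would lie in two different intervals of the cycle of $P^k$. Consider the compact forward invariant set
\[
\Lambda=\bigcap_k\ \bigcup_{0\le i<N_k}f^i(P^k).
\]
A periodic orbit of period $n$ meets at most $2n$ intervals with disjoint interiors. Hence $\Lambda$ contains no periodic point, and so no preperiodic point. For large $k$, all critical points in $\bigcup_i f^i(P^k)$ belong to $\Lambda$.

Write $P=P^k$, $N=N_k$ and $F=f^N$. An interior point of $P$ mapped by $F$ to $\partial P$ would be preperiodic and critical for $F$, so its orbit would meet $\Lambda$. This is impossible. Thus $\inte P$ is a component of $F^{-1}(\inte P)$, and it contains $p$. Put $B_N=\inte P$, and let $B_i$ be the component of $f^{-1}(B_{i+1})$ containing $f^i(p)$. Then $B_0=B_N$, and we read the indices of $B_i=B_i^k$ modulo $N_k$. These are open intervals, with $f(\partial B_i)\subset\partial B_{i+1}$ and $B_i^{k+1}\subset B_i^k$. Their endpoints are preperiodic and $f^i(P)\subset\overline{B_i}$, so the $B_i$ cover $\Lambda$.

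\begin{lem}
The intervals $B^k_i$, $0\le i<N_k$, are pairwise disjoint, and $\max_i|B_i^k|\to0$.
\end{lem}

\begin{proof}
For $0\le i<j<N$, the map $f^{2N-j}$ sends $B_i\cap B_j$ into $P\cap f^{N-j+i}(P)$, which has no interior. So $B_i\cap B_j=\emptyset$. If the lengths do not tend to zero, then some open interval lies in one of the $B_i^k$ for every large $k$. Its iterates are pairwise disjoint, so they converge to a periodic orbit. This orbit meets every $\overline{B^k_i}$, which is impossible for large $k$.
\end{proof}

It follows that $p$ is recurrent and that its orbit is dense in $\Lambda$. Hence $f(\Lambda)=\Lambda$. Fix a level $k_0$ so deep that, on a complex neighborhood of each $\overline{B_i^{k_0}}$, either $f$ is univalent or
\[
f=f(q)\pm\phi_q^{\,\ell}.
\]
Here $q\in\Lambda\cap B_i^{k_0}$ is a critical point of even order $\ell$, and $\phi_q$ is univalent, real on $\R$, and zero at $q$. In the second case we say that the time $i$ is \textbf{near $q$}. The distortion of $\phi_q$ tends to $1$ on small neighborhoods of $q$, so it will not affect our constants. An interval $J\ni q$ is \textbf{symmetric} if $\phi_q(J)=-\phi_q(J)$. Any $B_i$ containing $q$ is symmetric. Let $\tau=\phi_p^{-1}\circ(-\phi_p)$, so that $f\circ\tau=f$ near $p$.

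Let $A_i=A_i^k$ be the convex hull of $\Lambda\cap B_i^k$. Since $f(\Lambda)=\Lambda$ and the critical points in $B_i$ belong to $\Lambda$, we have
\[
f(A_i)=A_{i+1}.
\]
The interval $A_i^k$ contains the disjoint intervals $A^{k+1}_{i+nN_k}$, so it is nondegenerate. The time $i$ is \textbf{critical} at level $k$ if $A_i^k$ contains a critical point. There are boundedly many critical times in each period, and $0$ is one of them. For critical $i$, let $\hat A_i\subset B_i$ be the smallest symmetric interval containing $A_i$. For other $i$, put $\hat A_i=A_i$. In both cases $f(\hat A_i)=A_{i+1}$.

The \textbf{pullbacks} of an interval $J\supset A_t$ are defined by $J_t=J$ and by taking for $J_i$, $i<t$, the component of $f^{-1}(J_{i+1})$ that contains $A_i$. If $k$ is large and $J$ is short, then $J\subset B_t^j$ for a deep level $j\le k$, because $\Lambda$ misses the endpoints of the $B^j_i$. Then $J_i\subset B_i^j$, so all the pullbacks are uniformly short. We only pull back such intervals. We call $J\supset A_t$ \textbf{free} if it contains no $A_n$ other than $A_t$.

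\begin{lem}\label{free}
The pullbacks $J_i$ of a free interval are free, and $f\colon J_i\to J_{i+1}$ is a diffeomorphism unless $i$ is critical. Any $N$ consecutive pullbacks have total length at most $3|I|$.
\end{lem}

\begin{proof}
If $J_i\supset A_n$ then $J_{i+1}\supset A_{n+1}$. This gives the first claim. Suppose that $J_i$ contains a critical point $q\in A_n\ne A_i$. The intervals $f(J_i)$ and $A_{n+1}$ both have $f(q)$ as an endpoint and lie on the same side of it. The first contains $A_{i+1}$ and the second is disjoint from $A_{i+1}$. So $A_{n+1}\subset f(J_i)\subset J_{i+1}$, a contradiction. Finally, if $y\in J_i$, then $A_i$ either contains $y$ or is the nearest $A_n$ lying wholly to its left or wholly to its right. So $y$ belongs to at most three of the $N$ pullbacks.
\end{proof}

Let $M^k$ be the largest free symmetric open interval containing $A^k_0$. Since $B_0^k$ is free at level $k$ and $A_0^{k-1}$ is not,
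\begin{equation}\label{nest}
B_0^k\subset M^k\subset\hat A_0^{k-1}\subset B_0^{k-1}.
\end{equation}
By maximality, $\overline{M^k}$ contains some $A_n^k\ne A_0^k$.

\section{Monotone Pullbacks}

The angle under which a bounded interval $J$ is seen from $z\notin\R$ is
\[
\alpha_J(z)=\int_J\frac{|\Im z|}{|z-t|^2}\,dt .
\]
We set $\alpha_J=\pi$ on $\inte J$ and $\alpha_J=0$ on the rest of $\R$. The domain $\Omega_\theta(J)=\{\alpha_J>\theta\}$ is the interior of $D_{\pi-\theta}(J)$. It meets $\R$ in $\inte J$, and $\Omega_{\pi/2}(J)$ is the disc with diameter $J$. The integral shows that
\begin{equation}\label{size}
\dist(z,J)\le|J|/\theta\qquad\text{for }z\in\Omega_\theta(J).
\end{equation}
Integrating over the nearest subinterval of length $\min(|J|,|\Im z|)$ gives, for $z\notin\R$,
\begin{equation}\label{cone}
|\Im z|\ge\delta\dist(\Re z,J)\quad\Longrightarrow\quad\alpha_J(z)\ge c(\delta)\min\Big(1,\frac{|J|}{|\Im z|}\Big).
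\end{equation}

\begin{lem}[Roots]\label{root}
Let $\ell\ge2$ be even.
\begin{itemize}
\item[\textbf{a.}] If $0\le s<t$ and $|\arg w|<\pi/\ell$, then $\alpha_{(s,t)}(w)\ge\alpha_{(s^\ell,t^\ell)}(w^\ell)$.
\item[\textbf{b.}] If $a\ge1$, then $\alpha_{(-1,1)}(w)\ge c(a,\ell)\,(1+|w|)\,\alpha_{(-a,1)}(w^\ell)$ for all $w\in\C$.
\end{itemize}
\end{lem}

\begin{proof}
The rays on which $w^\ell$ is real cut the plane into sectors. In each sector the angles above are bounded harmonic functions of $w$, continuous up to the boundary except at finitely many points. So we can compare them by the maximum principle.

In \textbf{a}, the two sides agree on the positive axis, and the right side vanishes for $\arg w=\pm\pi/\ell$.

In \textbf{b}, $\alpha_{(-a,1)}(w^\ell)$ vanishes on the rays, except on $(-1,1)$ and on nonreal segments of length at most $a$ that start at $0$. There $\alpha_{(-1,1)}\ge c(a,\ell)$. Hence $\alpha_{(-1,1)}(w)\ge c(a,\ell)\,\alpha_{(-a,1)}(w^\ell)$ everywhere, which proves \textbf{b} for $|w|\le2a$. For $|w|>2a$, the integral and the inequality $|\Im w^\ell|\le\ell|w|^{\ell-1}|\Im w|$ give
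\[
\alpha_{(-a,1)}(w^\ell)\le\frac{8a\ell\,|\Im w|}{|w|^{\ell+1}},\qquad \alpha_{(-1,1)}(w)\ge\frac{|\Im w|}{2|w|^2}.\qedhere
\]
\end{proof}

\begin{lem}[Univalent maps]\label{univ}
Let $\psi$ be univalent near a compact interval $H$ and real on $H$. If $J\subset H$ and $d=\diam(J\cup\{z\})$ is small, then
\[
\alpha_{\psi(J)}(\psi(z))\ge(1-C(\psi)\,d^2)\,\alpha_J(z).
\]
\end{lem}

\begin{proof}
Write $\psi[z,t]=(\psi(z)-\psi(t))/(z-t)$. The holomorphic function
\[
G(z,z',t)=\frac{\psi[z,z']\,\psi'(t)}{\psi[z,t]\,\psi[z',t]}
\]
equals $1$ when $z=t$ or $z'=t$. So $G=1+O(|z-t|\,|z'-t|)$. For $z\notin\R$, a change of variable gives
\[
\alpha_{\psi(J)}(\psi(z))=\int_J|G(z,\bar z,t)|\,\frac{|\Im z|}{|z-t|^2}\,dt.\qedhere
\]
\end{proof}

A \textbf{block} is a range of times $s\le i<t$, with $s<t$, none of which is critical. Its length is less than $N$.

\begin{lem}[Pullback along a block]\label{block}
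Fix $\theta\in(0,\pi)$. Let $k$ be large, let $[s,t)$ be a block, and let $J\supset A_t$ be a sufficiently short free open interval. Then the inverse of $f^{t-s}\colon J_s\to J$ extends to a univalent map $g$ on $\Omega_\theta(J)$, and
\[
\alpha_{J_s}(g(z))\ge\tfrac12\,\alpha_J(z).
\]
If $s$ is near $q$, then $\Re\phi_q(g(z))$ has the sign of $\phi_q(A_s)$.
\end{lem}

\begin{proof}
We pull back one step at a time. The domain $\Omega_{\theta/2}(J_{i+1})$ is small by \eqref{size}, and meets $\R$ only in $J_{i+1}$. So the inverse of the diffeomorphism $f\colon J_i\to J_{i+1}$ extends univalently to it. Indeed, if $i$ is near $q$ this inverse is
\[
z\mapsto\phi_q^{-1}\Big(\pm\big(\pm(z-f(q))\big)^{1/\ell}\Big),
\]
with the principal root, whose real part is positive. Otherwise it is the restriction of one of finitely many fixed univalent maps.

By Lemma \ref{root}.a, Lemma \ref{univ} and \eqref{size}, this step multiplies the angle by at least $1-C(f)|J_i|^2/\theta^2$. By Lemma \ref{free}, the sum $\sum|J_i|^2\le3|I|\max|J_i|$ is as small as we wish. So the product of these factors exceeds $1/2$. In particular, the backward orbit of a point of $\Omega_\theta(J)$ stays in the domains $\Omega_{\theta/2}(J_i)$.
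\end{proof}

\section{Real Bounds}

An interval $J\supset A_i$ is \textbf{$\kappa$-good} if $|A_i|\ge\kappa|J|$ and the open $\kappa|J|$-neighborhood of $J$ in $\R$ is free.

\begin{lem}\label{good}
If $J\supset A_t$ is $\kappa$-good, then its pullbacks $J_i$, $t-N\le i\le t$, are $c(\kappa)$-good. Every $A_i$ is $c$-good.
\end{lem}

\begin{proof}
A period splits into boundedly many blocks and critical times, so it suffices to treat one of each. Let $E$ be the $\kappa|J|$-neighborhood of $J$. Its pullbacks $E_i$ are free.

For a block $[s,t)$, Lemma \ref{block} makes $g$ univalent on the disc with diameter $E$. By Koebe's theorem, $g$ has bounded distortion on the complex $\kappa|J|/2$-neighborhood of $J$. Hence $J_s$ is $c(\kappa)$-good.

Let $i=t-1$ be critical. In the coordinate $\phi_q$, the interval $J_i$ has endpoints $\pm h$, where $h^\ell=|f(J_i)|\le|J|$. In this coordinate $A_i$ has length at least $|A_t|^{1/\ell}\ge\kappa^{1/\ell}h$, and $E_i$ contains $(1+\kappa)^{1/\ell}(-h,h)$. Again $J_i$ is $c(\kappa)$-good.

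The shortest of the intervals $A_i$ is $1$-good. So every $A_i$ lies in a $c$-good pullback of it, and is therefore $c$-good.
\end{proof}

\begin{lem}[Derivative bounds]\label{lip}
Let $r_i=|A^k_i|$ and $s<t\le s+b^2N_k$. Then $f^{t-s}$ is holomorphic on the complex $cr_s$-neighborhood of $\hat A^k_s$, and there
\[
|Df^{t-s}(z)|\le C\,r_t/r_s .
\]
If $A_s^k$ contains a critical point $q$, then moreover $|Df^{t-s}(z)|\le C\,r_t|z-q|/r_s^2$.
\end{lem}

\begin{proof}
For a block, apply the previous proof to the good interval $A_t$. By Koebe's theorem, $|g'|$ is comparable to $r_s/r_t$ on a complex $cr_t$-neighborhood of $A_t$, whose image contains the $cr_s$-neighborhood of $A_s$. For a critical step $t=s+1$, the equality $f(A_s)=A_t$ shows that $|f'(z)|$ is comparable to $r_t|z-q|^{\ell-1}/r_s^\ell$ near $q$. In general $f^{t-s}$ is a composition of boundedly many maps of these two kinds.
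\end{proof}

\begin{lem}[Real bounds]\label{real}
We have $|A_i^{k+1}|\ge c|A_i^k|$ for all $i$. In particular, by \eqref{nest}, the lengths of $A_0^k$, $P^k$, $M^k$ and $A_0^{k-1}$ are comparable.
\end{lem}

\begin{proof}
The map $f^{N_{k+1}}$ sends $A_0^{k+1}\ni p$ onto itself. So at some point $z\in A_0^{k+1}$, Lemma \ref{lip} gives
\[
1\le|Df^{N_{k+1}}(z)|\le C|z-p|/|A_0^k|\le C|A_0^{k+1}|/|A_0^k|.
\]
For $0<i<N_{k+1}$, the map $f^{N_{k+1}-i}$ sends $A_i^{k+1}$ onto $A_0^{k+1}$, with derivative at most $C|A_0^k|/|A_i^k|$. This reduces the claim to the case $i=0$.
\end{proof}

\section{Complex Bounds}

\begin{defi}
A point $w\in\C$ \textbf{follows the $k$-cycle} if $f^i(w)$ is defined for $i\le N_k$ and the following holds. Whenever a time $0<i<N_k$ is near a critical point $q$ but is not critical at level $k$, the number $\Re\phi_q(f^i(w))$ is defined and has the sign of $\phi_q(A^k_i)$.
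\end{defi}

The points of $P^k$ follow the $k$-cycle. If $w$ is close to $p$ and follows the $k$-cycle, then so does $\tau(w)$. Since $A_i^k\subset A_i^j$, a point that follows the $k$-cycle also follows the $j$-cycle for $k_0\le j\le k$.

\begin{mle}[Forbidden sectors]\label{sector}
There are $\delta\in(0,1)$ and a real neighborhood $W$ of $p$ with the following property for all large $k$. If $w$ follows the $k$-cycle and $x\in W\setminus M^k$, then
\[
|w-x|\ge\delta\,|x-p|.
\]
\end{mle}

\begin{proof}
Let $W=M^{k_1}$ for a fixed deep level $k_1$. Then $x\in M^{j-1}\setminus M^j$ for some $k_1<j\le k$, and $w$ follows the $j$-cycle. Put $N=N_j$, $F=f^N$ and $r_i=|A_i^{j-2}|$. Suppose that $|w-x|<\delta|x-p|$. We will reach a contradiction if $\delta$ is small. The constants below do not depend on $\delta$.

The closure of $M^j$ contains an interval $A=A_n^j$ disjoint from $B_0^j$. Replacing $x$ and $w$ by $\tau(x)$ and $\tau(w)$ if necessary, we may assume that $A\subset[u,x]$, where $u$ is the endpoint of $P^j$ on the side of $x$. By \eqref{nest}, $[u,x]\subset\hat A_0^{j-2}$ and $|w-x|\le C\delta r_0$. Lemma \ref{lip}, at level $j-2$, gives
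\begin{equation}\label{shadow}
|f^i(w)-f^i(x)|\le C\delta r_i\qquad(0\le i\le N).
\end{equation}

Let $[u,x_i]$ be the largest subinterval of $[u,x]$ starting at $u$ on which $f^i$ is monotone, and put
\[
d_i=|f^i([x_i,x])|/r_i .
\]
We claim that $d_N\le C\delta$. Call $i$ a \emph{cut} if $x_{i+1}\ne x_i$. At a cut, $q=f^i(x_{i+1})$ is a critical point lying between $f^i(u)$ and $f^i(x_i)$. Thus $i>0$ and $q\in A_i^{j-2}$, so there are boundedly many cuts $i<N$.

Let $i$ be a cut. The orbit of $u$ avoids the critical points, $f^i(u)\in\partial B_i^j$, and $f^i(B_0^j)\subset B_i^j$. By monotonicity, $f^i([u,x_i])$ is therefore disjoint from $B_i^j$. Hence $i$ is not critical at level $j$, and $q$ separates $f^i(x_i)$ from $A_i^j$. Since $w$ follows the $j$-cycle, the real numbers $\phi_q(f^i(x_i))$ and $\Re\phi_q(f^i(w))$ have opposite signs. Together with \eqref{shadow}, this gives
\[
|f^i([x_{i+1},x_i])|=|f^i(x_i)-q|\le2|f^i(x_i)-f^i(w)|\le C(d_i+\delta)r_i .
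\]
So $|f^i([x_{i+1},x])|\le C(d_i+\delta)r_i$. By Lemma \ref{lip}, $d_{i'}\le C(d_i+\delta)$, where $i'$ is the next cut, or $N$ if there is none. Since $d_i=0$ up to and including the first cut, the claim follows.

Now $A$ contains $N_{j+2}/N_j\ge4$ intervals of level $j+2$, and $F$ maps them onto one another cyclically. They lie in $A_0^{j-2}$, so they have length at least $cr_0$ by Lemma \ref{real}. If $\delta$ is small, the claim shows that none of them lies in $[x_N,x]$. Hence they all meet $[u,x_N]$, where $F$ is monotone. So $F$ preserves or reverses their order, which a cyclic permutation of four or more intervals cannot do.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cb}]
Write $P=P^k$, $N=N_k$, $F=f^N$, $M=M^k$ and $r=|M|$. By Lemma \ref{real}, $r$ is comparable to $|P|$ and to $|A_0|$.

\smallskip
\emph{Step 1: the first bound on the angle.} The endpoints of $M$ are at distance at least $r/3$ from $p$. By the Main Lemma, points that follow the cycle stay at distance at least $\delta r/3$ from $\partial M$. Shorten $M$ at each end by $\delta r/12$, and then by $\delta r/12$ again, to obtain open intervals $T\supset T'$.

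Let $w$ follow the cycle, with $\Re w\in W$. If $w$ is real, then $w\in T'$. In particular $P\subset T'$. In any case
\[
|\Im w|\ge\delta\dist(\Re w,T').
\]
For $\Re w\notin M$ this follows from the Main Lemma with $x=\Re w$. For $\Re w\in M\setminus T'$ it holds because $|\Im w|\ge\delta r/6$. By \eqref{cone},
\begin{equation}\label{first}
\alpha_{T'}(w)\ge c\,\frac{r}{r+|w-p|}.
\end{equation}

\smallskip
\emph{Step 2: the second bound on the angle.} The interval $T$ is $c$-good, since $M$ is free. By Lemma \ref{good}, so are its pullbacks $T=T_N,T_{N-1},\dots,T_0$. Fix $\epsilon\in(0,1)$ and let $k$ be large depending on $\epsilon$. The constants in this step do not depend on $\epsilon$. Starting from
\[
U_N=V=\Omega_\epsilon(T),
\]
we construct simply connected domains $U_i$ with $T_i\subset U_i\subset\Omega_{c\epsilon}(T_i)$.

Along a block we pull back univalently by Lemma \ref{block}, losing at most half of the angle. At a critical time $i$, with $q\in A_i$, let $U_i$ be the full preimage of $U_{i+1}$ near $q$. Since $f(q)\in T_{i+1}$, this is a simply connected domain, which covers $U_{i+1}$ with branching only at $q$. Moreover $|T_{i+1}|\le C|A_{i+1}|\le C|f(T_i)|$. So in the coordinate $\phi_q$, after rescaling, $T_i$ becomes $(-1,1)$, $f$ becomes $w\mapsto w^\ell$, and $T_{i+1}$ lies in $(-C,1)$. Lemmas \ref{root}.b and \ref{univ} give
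\[
\alpha_{T_i}(w)\ge c\Big(1+\frac{|w-q|}{|T_i|}\Big)\alpha_{T_{i+1}}(f(w))\qquad(w\in U_i).
\]
There are boundedly many blocks and critical times, so the construction reaches $U=U_0$. It also works for a slightly longer $T$, so the $U_i$ are Jordan domains. Since $F(P)\subset T$, we have $P\subset T_0=U\cap\R$.

By the last assertion of Lemma \ref{block}, every point of $U$ follows the cycle. Hence $T_0\subset T'$ by Step 1. The last step of the construction is the critical time $0$, and therefore
\begin{equation}\label{second}
\alpha_{T'}(w)\ge\alpha_{T_0}(w)\ge c\,\epsilon\,\frac{r+|w-p|}{r}\qquad(w\in U).
\end{equation}

\smallskip
\emph{Step 3: the polynomial-like extension.} Multiplying \eqref{first} and \eqref{second} gives $\alpha_{T'}^2\ge c\,\epsilon$ on $U$. Fix $\epsilon$ smaller than this constant $c$. Then
\[
U\subset\Omega_\epsilon(T'),\qquad\overline{\Omega_\epsilon(T')}\subset\Omega_\epsilon(T)=V .
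\]
Up to translation and scaling, the pair $\Omega_\epsilon(T')$, $\Omega_\epsilon(T)$ depends only on $\epsilon$ and $\delta$. So the chain $U_0,\dots,U_N$ is a polynomial-like extension, with
\[
\md(V\setminus\overline U)\ge\mu,\qquad\dist(U,\partial V)\ge cr,\qquad\diam V\le Cr .
\]

\smallskip
\emph{Step 4: the filled-in Julia set.} From now on $F$ denotes the map $U\to V$. Its critical values lie in $A_0\subset P\subset K$. Hence $K$ is connected, and $F^2\colon F^{-1}(U)\setminus K\to V\setminus K$ is a covering of annuli of bounded degree. The first annulus therefore has modulus at least $c$. As $\diam K\ge cr$, Teichm\"uller's modulus estimate \cite[Chapter 4]{A} gives
\begin{equation}\label{away}
\dist\big(K,\ \C\setminus F^{-1}(U)\big)\ge cr .
\end{equation}

Both endpoints of $P$ are mapped by $F$ to a fixed point $u\in\partial P$. Say that $u$ is the right endpoint, and let $v=\max A_0$. Then
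\[
u-v\ge cr .
\]
Indeed, $F$ is $C$-Lipschitz on $P$, by Lemma \ref{lip} at level $k-1$. In fewer than $b$ steps it carries $v$ into the leftmost interval of level $k+1$ inside $A_0$. Another such interval, of length at least $cr$, separates that one from $u$.

The simply connected domain $V'=V\setminus(-\infty,v]$ contains no critical value of $F$. Let $g\colon V'\to U$ be the branch of $F^{-1}$ that fixes $u$. Let $e$ and $e_0$ be the right endpoints of $T$ and $T_0$. The map $g$ is real and increasing on $V'\cap\R=(v,e)$, and it maps $[u,e)$ onto $[u,e_0)$ because $F$ is proper. The real trace of $g(V')$ is the interval $g((v,e))$. It does not contain $v$, since $F(v)\le v$. So $g$ maps $V'$ into a proper subdomain of itself, and $g^n\to u$ by the Schwarz lemma. Consequently the intervals $g^n(E)$, $n\ge0$, where $E=[g(e_0),e_0]$, cover $(u,e_0]$.

No real point $y\ge g(e_0)$ lies in $F^{-1}(U)$. By \eqref{away}, the disc of radius $cr$ about such a point misses $K$. The domain $V'$ contains the $cr$-neighborhood of $[u,e_0]$, so by Koebe's theorem the maps $g^n$ have uniformly bounded distortion on a neighborhood half as wide. For $y\in E$, the image under $g^n$ of a disc of radius $cr$ about $y$ thus contains the disc of radius $c\,(g^n(y)-u)$ about $g^n(y)$. This image misses $K$, because $F(K)\subset K$. Using also $\diam K\le Cr$ for $x\ge e_0$, we obtain
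\[
\dist(x,K)\ge c\,(x-u)\qquad\text{for all real }x>u .
\]
Since $\tau(K)=K$, the corresponding inequality holds to the left of $P$. So every $w\in K$ satisfies $c\dist(\Re w,P)\le|\Im w|\le Cr$. Hence $K\cap\R=P$ and, by \eqref{cone}, $\alpha_P\ge c$ on $K\setminus\R$. This means that $K\subset D_\beta(P)$ with $\beta=\pi-c$.
\end{proof}

\end{document}
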